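\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{Exact cosmologies and a sharp limit on ghost-free expansion\\
in non-local Brans-Dicke gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhong and Elizalde found an approximate de Sitter solution and the solution
$a\propto t^{1/2}$ in non-local Brans-Dicke gravity. We reconstruct this theory
exactly for an arbitrary scale factor, and obtain de Sitter and power-law
solutions in closed form. We then show that, for every distortion function and
every conserved source of non-negative energy, an expansion with
$-\dot H/H^2\le\epsilon_0<\epsilon_*$ can be ghost-free only for a bounded
number of e-folds, where
$\epsilon_*=\frac12\bigl(3-2\sqrt2+\sqrt{5+4\sqrt2}\,\bigr)\simeq1.718$.
The constant $\epsilon_*$ is optimal. An accelerated phase lasts fewer than ten
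e-folds, plus a logarithm of the initial velocity of $\Box^{-1}R$. The same
bounds hold in the localized Deser-Woodard model. The solutions of mimetic
Gauss-Bonnet gravity are also extended to general scale factors.
\end{abstract}

\noindent PACS Nos.: 04.50.Kd, 98.80.-k.

\section{Introduction}

The universe appears to have accelerated twice, during inflation and in the
present epoch, and a modification of the gravitational action is one possible
cause (see \cite{review} for a review). Deser and Woodard \cite{DW} proposed the
non-local term $Rf(\Box^{-1}R)$, which needs no new mass scale. In
Ref.~\cite{NO} this model was written in local form with two auxiliary scalars.
In Refs.~\cite{Koivisto,DeffayetWoodard} the distortion function $f$ was
reconstructed from a given expansion history, and in Refs.~\cite{EPV1,EPV2} the
functions that admit de Sitter and power-law solutions were determined.

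Localized non-local actions usually contain ghosts. In the large class studied
in Ref.~\cite{DFS}, the term $Rf(\Box^{-1}R)$ is the one exception. Its
ghost-free condition was derived in Ref.~\cite{NOSZ}, and has since been tested
on particular solutions. In Ref.~\cite{BNOS} a de Sitter solution with
$f\propto e^{\Box^{-1}R/2}$ was found to be ghost-free for only $\ln2$ e-folds,
and it was remarked that a further non-minimally coupled scalar might help. In
Ref.~\cite{ZS} an exponential $f$ was shown to give permanently ghost-free
solutions $a\propto t^n$ with $0.35\lesssim n<1/2$. Later ghost-free
constructions \cite{NOO} use different actions. We know of no result that says
how fast, or for how long, a ghost-free universe can expand when $f$ is
arbitrary.

Motivated by Lovelock-Brans-Dicke gravity \cite{TB}, Zhong and Elizalde
\cite{ZE} multiplied the non-local term by a Brans-Dicke (BD) field. The
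reconstruction problem then becomes non-linear. They obtained a vacuum de Sitter
solution by neglecting terms of order $H_0^2$, and the power law $n=1/2$, for
which $R=0$. They also gave de Sitter and power-law solutions of a mimetic
Gauss-Bonnet theory.

Here we first remove these restrictions. A first integral reduces non-local BD
cosmology, for any scale factor and any fluid, to a single equation
$\chi\chi_{\eta\eta}=Q(\eta)$ with known $Q$. We then prove our main result,
which concerns all functions $f$ at once and applies with or without the BD
field. For non-negative energy density, the exponents $n$ of the permanently
ghost-free power laws have the least upper bound
\begin{equation}
 n_*=\frac1{\epsilon_*}=\frac{2}{3-2\sqrt2+\sqrt{5+4\sqrt2}}\simeq0.582 ,
 \label{nstar}
\end{equation}
and every expansion that is uniformly faster, whether or not it is a power law,
leaves the ghost-free region within a bounded number of e-folds. No equation of
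state is assumed. Statements of a similar form, with a threshold and an e-fold
bound, are known for compactifications of extra dimensions \cite{Wesley}.

Section~2 constructs the exact solutions. Section~3 derives the bound and shows
that it is sharp. Section~4 is a short complement on the mimetic theory, and
Sec.~5 concludes.

\section{Non-local Brans-Dicke gravity}

In local form, the action of Ref.~\cite{ZE} is
\begin{equation}
 S=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\left\{\phi R\,[1+f(\eta)]-\xi R
 -\partial_\mu\xi\,\partial^\mu\eta
 -\frac w\phi\,\partial_\mu\phi\,\partial^\mu\phi\right\}+S_M ,
 \label{action}
\end{equation}
with $w\ne0$. The multiplier $\xi$ imposes $\Box\eta=R$. The action is unchanged
when $\phi$, $w$ and $1+f$ all change sign, so we take $\phi>0$ and write
\begin{equation}
 \phi=\chi^2,\qquad F=1+f,\qquad \Psi=\chi^2F(\eta)-\xi .
\end{equation}
We use the metric $ds^2=-dt^2+a(t)^2\delta_{ij}dx^idx^j$, for which
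$R=6\dot H+12H^2$, and take all fields to be smooth functions of $t$. The total
density and pressure, including any cosmological constant, obey
$\dot\rho=-3H(\rho+p)$. The field equations are
\begin{align}
 \ddot\eta+3H\dot\eta&=-R, \label{eta}\\
 4w(\ddot\chi+3H\dot\chi)&=RF\chi, \label{chi}\\
 \ddot\xi+3H\dot\xi&=R\chi^2F_\eta, \label{xi}\\
 6H^2\Psi+6H\dot\Psi&=\dot\xi\dot\eta+4w\dot\chi^2+2\kappa^2\rho, \label{fried}\\
 \ddot\Psi+5H\dot\Psi+(2\dot H+6H^2)\Psi&=\kappa^2(\rho-p). \label{Psi}
\end{align}
A subscript $\eta$ denotes a derivative. The term $4w\dot\chi^2$ equals
$w\dot\phi^2/\phi$; the square is missing in the printed Friedmann equations of
Sec.~2 of Ref.~\cite{ZE}. Equation (\ref{Psi}) is the combination of the two
gravitational equations in which the kinetic terms cancel, and is the same as in
the model without $\phi$ \cite{Koivisto,EPV2}.

Applying $d/dt+6H$ to Eq.~(\ref{fried}), and using Eqs.~(\ref{eta}),
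(\ref{chi}), (\ref{Psi}) and the conservation law, we find
$\dot\eta\,(\ddot\xi+3H\dot\xi-R\chi^2F_\eta)=0$. Hence Eq.~(\ref{xi}) follows
from the others wherever $\dot\eta\neq0$.

\subsection{Solutions with arbitrary scale factor}

Let $a(t)$ and a conserved pair $\rho(t)$, $p(t)$ be given. The linear equations
(\ref{eta}) and (\ref{Psi}) involve neither $f$ nor $w$. Choose any solutions
$\eta$ and $\Psi$, and work on an interval where $\dot\eta\ne0$. Eliminating
$\xi$ from Eq.~(\ref{fried}) gives
\begin{equation}
 \dot\eta\,\frac{d}{dt}(\chi^2F)+4w\dot\chi^2=\Sigma,\qquad
 \Sigma\equiv6H^2\Psi+(6H+\dot\eta)\dot\Psi-2\kappa^2\rho ,
 \label{Sigma}
\end{equation}
where $\Sigma(t)$ is known. Now define
\begin{equation}
 J=\chi^2F\dot\eta+4w\chi\dot\chi . \label{J}
\end{equation}
By Eqs.~(\ref{eta}) and (\ref{chi}), the terms $\mp R\chi^2F$ cancel in
$\dot J+3HJ$, and what remains is the left-hand side of Eq.~(\ref{Sigma}). The
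Friedmann equation therefore integrates to
\begin{equation}
 J=\frac1{a^3}\left(J_0+\int^t a^3\Sigma\,dt\right). \label{Jint}
\end{equation}
We take $\eta$ as the independent variable, so that
$\ddot\chi+3H\dot\chi=\dot\eta^2\chi_{\eta\eta}-R\chi_\eta$. Solving
Eq.~(\ref{J}) for $F$ and inserting it in Eq.~(\ref{chi}), we see that the terms
in $\chi_\eta$ cancel, which leaves
\begin{equation}
 4w\,\chi\chi_{\eta\eta}=\frac{RJ}{\dot\eta^3},\qquad
 f(\eta)=-1+\frac{J}{\dot\eta\,\chi^2}-4w\frac{\chi_\eta}{\chi}.
 \label{master}
\end{equation}
Each step can be reversed. Any positive solution $\chi$ of the first equation
gives a function $f$ and, with $\xi=\chi^2F-\Psi$, a solution of
Eqs.~(\ref{eta})--(\ref{Psi}).

It remains to show that positive solutions exist. Consider $\chi\chi_{xx}=Q(x)$
between $x_0$ and $x_1\le\infty$, and suppose that
$I=\int_{x_0}^{x_1}(x-x_0)|Q|\,dx$ is finite. For a constant $\chi_1>0$, let
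\begin{equation}
 (T\chi)(x)=\chi_1+\int_x^{x_1}(y-x)\frac{Q(y)}{\chi(y)}\,dy \label{T}
\end{equation}
act on continuous functions with $|\chi-\chi_1|\le\chi_1/2$. Then
$|T\chi-\chi_1|\le2I/\chi_1$, and $T$ has Lipschitz constant at most
$4I/\chi_1^2$ in the supremum norm. For $\chi_1^2>4I$ it is a contraction of
this set into itself. Its iterates converge uniformly to a solution with
$\chi\ge\chi_1/2$. On a compact interval $I$ is always finite, and we have the
following.

\medskip\noindent\textbf{Result 1.} \emph{For every $w\neq0$, every scale factor
and every conserved source, Eqs.~(\ref{Jint}) and (\ref{master}) give exact
solutions on any compact interval where $\dot\eta\ne0$. All solutions with
$\dot\eta\neq0$ and $\phi>0$, for all $f$, arise in this way.}
\medskip

For $H\neq0$ we shall use
\begin{equation}
 N=\ln\frac a{a_0},\qquad \epsilon=-\frac{\dot H}{H^2},\qquad \mu=3-\epsilon,
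 \qquad \varrho=\frac{\kappa^2\rho}{H^2},
\end{equation}
and a prime will denote $d/dN$. Equations (\ref{eta}) and (\ref{Psi}) become
\begin{equation}
 \eta''+\mu\eta'=-6(\mu-1),\qquad
 \Psi''+(\mu+2)\Psi'+2\mu\Psi=\frac{\kappa^2(\rho-p)}{H^2}. \label{Nform}
\end{equation}
When $\mu\ne0,1$ is constant, the construction is explicit. Take
$\eta'=-6(\mu-1)/\mu$ and put $j=J/H$. Then
$j'+\mu j=(6/\mu)(\Psi'+\mu\Psi)-2\varrho$, and Eq.~(\ref{master}) reads
\begin{equation}
 4w\chi\chi''=-\mu j,\qquad
 f=-1+\frac{2w}{3(\mu-1)}\,\frac{\chi''+\mu\chi'}{\chi}. \label{constmu}
\end{equation}
For a fluid with $p=\omega\rho$ we have $\varrho=\varrho_0e^{sN}$, where
$s=3-2\mu-3\omega$. Integration gives
\begin{align}
 \Psi&=\Psi_1e^{-2N}+\Psi_2e^{-\mu N}
 +\frac{(s+2\mu)\varrho_0\,e^{sN}}{3(s+2)(s+\mu)}, \label{Psisol}\\
 4w\chi\chi''&=-6\Psi_1e^{-2N}+Ce^{-\mu N}
 +\frac{2s(\mu-1)\varrho_0\,e^{sN}}{(s+2)(s+\mu)}, \label{EF}
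\end{align}
with independent constants $\Psi_1$, $\Psi_2$ and $C$. When exponents coincide,
the same linear equations produce the usual additional powers of $N$. If all the
exponents present in Eq.~(\ref{EF}) are negative, then $I$ is finite on
$0\le N<\infty$, and the iteration (\ref{T}) gives a solution on this whole
half-line.

\subsection{De Sitter solutions}

For $H=H_0>0$ we have $\mu=3$, $N=H_0t$ and $\eta=-4N$. Equations
(\ref{constmu}) and (\ref{EF}) become
\begin{equation}
 4w\chi\chi''=-6\Psi_1e^{-2N}+Ce^{-3N}
 -\frac{4(1+\omega)\varrho_0}{\omega(1+3\omega)}\,e^{-3(1+\omega)N},\qquad
 f=-1+\frac w3\,\frac{\chi''+3\chi'}\chi .
\end{equation}
For dust the matter term is replaced by $+12\varrho_0Ne^{-3N}$, and for
$\omega=-1/3$ by $-8\varrho_0Ne^{-2N}$. Thus exact de Sitter solutions exist for
all $t\ge0$, for every $H_0$, every $w\ne0$ and every $\omega>-1$. In vacuum
with $C=0$, the late-time behaviour is $\phi F\simeq\frac14\Psi_1e^{\eta/2}$.
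This is the exponential known from the model without $\phi$ \cite{BNOS,EPV2}.

The BD field also allows an elementary vacuum solution. Setting
$\Psi_1=C=\varrho_0=0$ gives $\chi''=0$, and therefore
\begin{equation}
 f(\eta)=-1-\frac{4w}{\eta-\eta_*},\qquad \phi=k^2(\eta-\eta_*)^2,\qquad
 \xi=-4wk^2(\eta-\eta_*)-\Psi_2e^{-\mu N}, \label{closed}
\end{equation}
where $k\ne0$ and $\eta_*$ are constants. With $\mu=3$ and
$\eta-\eta_*=-4H_0(t-t_*)$, this is an exact solution for $t>t_*$ and any $H_0$.

\subsection{Power scale factor solutions}

For $a=a_0t^n$ we have $\mu=3-1/n$ and $N=n\ln t$. Equations
(\ref{constmu})--(\ref{EF}) apply to every $n\ne0,\frac13,\frac12$. For $n>1/3$
the solutions extend to $t\to\infty$ in vacuum, and also with a fluid if
$3n(1+\omega)>2$.

The function $f$ in Eq.~(\ref{closed}) does not depend on $\mu$. The same theory
therefore has a vacuum solution for every one of these exponents, namely
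Eq.~(\ref{closed}) with
\begin{equation}
 \eta-\eta_*=-\frac{6n(2n-1)}{3n-1}\ln\frac t{t_*},\qquad
 e^{-\mu N}=t^{1-3n},\qquad t>t_* .
\end{equation}
The cases $n=\frac13$ and $n=\frac12$ are covered by Result~1. For $n=\frac12$
we have $R=0$, so Eq.~(\ref{master}) makes $\sqrt\phi$ linear in $\eta$, and
hence in $t^{-1/2}$. This is the form of $\phi$ found in Ref.~\cite{ZE}.

\section{Ghost-free non-local Brans-Dicke gravity}

Since every history can be reconstructed, the question becomes which ones can be
realized without a ghost. We use the criterion of Ref.~\cite{NOSZ}: $\Psi$ must
be positive, and the scalar kinetic form must be positive definite in the
Einstein frame $\tilde g_{\mu\nu}=\Psi g_{\mu\nu}$. Up to the factor
$1/(2\kappa^2\Psi)$, this form is
\begin{align}
 K&=\frac{3\,d\Psi^2}{2\Psi}+d\xi\,d\eta+4w\,d\chi^2\nonumber\\
  &=\frac3{2\Psi}\Bigl(d\Psi-\frac\Psi3d\eta\Bigr)^2
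   +4w\Bigl(d\chi+\frac{\chi F}{4w}d\eta\Bigr)^2+D\,d\eta^2 ,
\end{align}
where $D=\chi^2\bigl(F_\eta-F^2/4w\bigr)-\Psi/6$. A solution is thus
\emph{ghost-free} as long as
\begin{equation}
 \Psi>0,\qquad w>0,\qquad D>0 . \label{gf}
\end{equation}
From now on $H>0$. We introduce
\begin{equation}
 h=1+\frac{\eta'}6,\qquad z=2+\frac{\Psi'}\Psi,\qquad
 \Omega=\frac{\kappa^2\rho}{3H^2\Psi}.
\end{equation}
The left-hand side of Eq.~(\ref{Sigma}) equals
$(D+\Psi/6)\dot\eta^2+J^2/(4w\chi^2)$. For the right-hand side we have
\[
 \Sigma-\tfrac16\Psi\dot\eta^2
 =(6H+\dot\eta)\bigl[\dot\Psi+(H-\tfrac16\dot\eta)\Psi\bigr]-2\kappa^2\rho .
\]
Together these give the identity
\begin{equation}
 6H^2\Psi\,\bigl[h(z-h)-\Omega\bigr]=D\dot\eta^2+\frac{J^2}{4w\chi^2}.
 \label{identity}
\end{equation}
Every ghost-free solution therefore satisfies
\begin{equation}
 \Omega\le h(z-h), \label{ineq}
\end{equation}
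with strict inequality when $\dot\eta\ne0$. Neither $f$ nor $w$ appears in this
condition, or in Eqs.~(\ref{Nform}), which now read
\begin{equation}
 h'=1-\mu h,\qquad z'=-z(z+\mu-2)+\frac{\kappa^2(\rho-p)}{H^2\Psi}. \label{hz}
\end{equation}
Here $\mu$ is an arbitrary function of $N$.

There is a converse. Suppose that $w>0$, and that on a compact interval
$\Psi>0$, $\dot\eta\ne0$ and (\ref{ineq}) is strict. Since $J$ does not depend on
$\chi_1$, Eq.~(\ref{identity}) shows that the solution of Sec.~2.1 has $D>0$
once $\chi_1$ is large enough.

In the localized Deser-Woodard model, $\phi\equiv1$ is not varied. The
ghost-free condition is then $\Psi>0$ and $D=F_\eta-\Psi/6>0$ \cite{NOSZ}, and
Eq.~(\ref{identity}) holds without its last term. Equations (\ref{ineq}) and
(\ref{hz}) are unchanged, so the bounds below hold in both theories.

\subsection{Solutions with arbitrary scale factor}

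Consider a ghost-free phase that starts at $N=0$, on which $\rho\ge0$ and
$\mu\ge\mu_0>1$. A subscript $i$ marks initial values, and $N_{\rm tot}$ is the
number of e-folds in the phase. We first confine $h$ to an interval, and then
find a non-negative quantity that must decrease.

The variable $h$ cannot vanish. Indeed, $h=0$ means $\dot\eta=-6H\neq0$, and the
strict form of (\ref{ineq}) would give $\Omega<0$. If $h_i<0$, then
$h'\ge1+\mu_0|h|$ drives $h$ to zero, so that
\begin{equation}
 N_{\rm tot}\le\mu_0^{-1}\ln(1+\mu_0|h_i|). \label{negative}
\end{equation}
Now let $h_i>0$, and fix $h_1$ with $1/\mu_0<h_1<1$. Since $h'\le1-\mu_0h$, we
have $0<h\le h_1$ for all $N\ge N_1$. Here $N_1=0$ if $h_i\le h_1$, and otherwise
\begin{equation}
 N_1=\frac1{\mu_0}\ln\frac{h_i-1/\mu_0}{h_1-1/\mu_0}. \label{N1}
\end{equation}

Next we eliminate the pressure. The conservation law gives
\[
 \Omega'=(2-2\mu-z)\Omega+\frac{\kappa^2(\rho-p)}{H^2\Psi}.
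\]
Subtracting this from the equation for $z$, we find that $X=z-\Omega$ obeys
\begin{equation}
 X'=2X-X^2-\Omega X+\mu(\Omega-X). \label{X}
\end{equation}
For $N\ge N_1$ we define
\begin{equation}
 U=\frac{X-h}{h(1-h)} .
\end{equation}
The conditions $\rho\ge0$ and (\ref{ineq}) become
\begin{equation}
 0\le\Omega\le h^2U , \label{range}
\end{equation}
and in particular $U\ge0$. Differentiating gives
$h(1-h)U'=X'-h'[1+(1-2h)U]$. With Eqs.~(\ref{hz}) and (\ref{X}), and
$1-X=(1-h)(1-hU)$, this becomes
\begin{equation}
 h(1-h)U'=-(1-h)^2(1-hU)^2-(1-2h)U-\Omega X+\mu(\Omega-h^2U). \label{U}
\end{equation}
At fixed $h$, $U$ and $\mu$, the right-hand side is linear in $\Omega$. It is
therefore bounded above by its values at the two ends of the range
(\ref{range}). At $\Omega=h^2U$ the function $\mu$ drops out, and
Eq.~(\ref{U}) gives $U'=-\Pi$, where
\begin{align}
 \Pi(h,U)&=hU^2+\Bigl(h+\frac1h-3\Bigr)U+\frac1h-1\nonumber\\
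 &=(1+U)\Bigl(hU+\frac1h\Bigr)-3U-1 . \label{Pi}
\end{align}
At $\Omega=0$ we use $1-2h+\mu h^2\ge(1-h)^2$, and obtain
\[
 U'\le-\frac{1-h}h\bigl[(1-hU)^2+U\bigr]=-(1-h)\bigl[1+\Pi+(1-h)U\bigr].
\]
Consequently, whatever the pressure is,
\begin{equation}
 U'\le-\min\{\Pi,\ (1-h)(1+\Pi)\}. \label{Udec}
\end{equation}

We now minimize $\Pi$ over $0<h\le h_1$. The combination $hU+1/h$ decreases
until $h=U^{-1/2}$, where it has its minimum $2\sqrt U$. Hence
$\Pi\ge\Pi_1(U)$, with
\begin{equation}
 \Pi_1(U)=\begin{cases}
 \Pi(h_1,U), & 0\le U\le h_1^{-2},\\[2pt]
 (\sqrt U-1)(2U-\sqrt U+1), & U\ge h_1^{-2}.
 \end{cases}
\end{equation}
The second branch is positive because $h_1<1$. The first is a quadratic in $U$
with discriminant $h_1^2\,\Delta(1/h_1)$, where
\begin{equation}
 \Delta(\mu)=\mu^4-6\mu^3+7\mu^2-2\mu+1=(\mu^2-3\mu+3)^2-8(\mu-1)^2 .
 \label{Delta}
\end{equation}
For $\mu\ge1$, $\Delta$ has the sign of $\mu^2-(3+2\sqrt2)(\mu-1)$. It is
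positive for $1\le\mu<\mu_*$ and negative for $\mu_*<\mu\le2$, where
\begin{equation}
 \mu_*=\tfrac12\Bigl(3+2\sqrt2-\sqrt{5+4\sqrt2}\,\Bigr)=3-\epsilon_*\simeq1.282 .
\end{equation}

Suppose that $\mu_0>\mu_*$, and choose $h_1$ with $\mu_*<1/h_1<\min\{\mu_0,2\}$.
Then
\[
 m(U)=\min\{\Pi_1,\ (1-h_1)(1+\Pi_1)\}
\]
is continuous and positive for $U\ge0$, and grows like $U^{3/2}$. Since
$U'\le-m(U)$ while $U$ stays non-negative,
\begin{equation}
 N_{\rm tot}\le N_1+\int_0^\infty\frac{dU}{m(U)}<\infty . \label{bound}
\end{equation}
The integral does not depend on the initial data. Inserting
$h_i=1+\dot\eta_i/6H_i$ in Eqs.~(\ref{negative}) and (\ref{N1}), we arrive at
the main result.

\medskip\noindent\textbf{Result 2.} \emph{For each $\epsilon_0<\epsilon_*$ there
is a constant $c(\epsilon_0)$ such that every ghost-free phase with $H>0$,
$\rho\ge0$ and $-\dot H/H^2\le\epsilon_0$ satisfies}
\begin{equation}
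 N_{\rm tot}\le c(\epsilon_0)+\frac{\ell}{3-\epsilon_0},\qquad
 \ell\equiv\ln\Bigl(1+\frac{|\dot\eta_i|}{3H_i}\Bigr).
\end{equation}
\emph{The constant is independent of $f$, of $w$, of the pressure and of the
initial data.}
\medskip

Such a phase cannot last until $t=\infty$, because
$d(1/H)/dt\le\epsilon_0$ would then force $N\to\infty$. Since $\epsilon_*>3/2$,
this excludes even a permanent matter era $a\propto t^{2/3}$.

\subsection{Accelerating and de Sitter solutions}

The condition $\ddot a\ge0$ corresponds to $\mu_0=2$. We take $h_1=3/5$, so that
$N_1\le\frac12\ln5+\frac12\ell$. For $U\le25/9$,
\[
 \Pi_1=\tfrac35U^2-\tfrac{11}{15}U+\tfrac23\ge\tfrac{239}{540},
 \qquad\text{and hence}\qquad m\ge\tfrac{239}{540}.
\]
For $U=\sigma^2$ with $\sigma\ge5/3$ we have $\Pi_1>2/3$, and so
\[
 m=\tfrac25(1+\Pi_1)=\tfrac25\sigma(2\sigma^2-3\sigma+2)
 \ge\tfrac45\sigma\bigl(\sigma-\tfrac34\bigr)^2 .
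\]
The two ranges contribute at most $1500/239$ and $30/11$ to the integral in
Eq.~(\ref{bound}). As $\frac12\ln5+\frac{1500}{239}+\frac{30}{11}<9.81$, we obtain
\begin{equation}
 N_{\rm tot}<10+\frac12\ln\Bigl(1+\frac{|\dot\eta_i|}{3H_i}\Bigr). \label{ten}
\end{equation}
The case $h_i<0$ is included, since Eq.~(\ref{negative}) then gives
$N_{\rm tot}\le\ell/2$.

Near de Sitter space the assumption $\rho\ge0$ can be traded for the null energy
condition $\rho+p\ge0$. This covers a negative cosmological constant, as in the
example of Ref.~\cite{BNOS}. The argument does not use the conservation law, so
we may also add an arbitrary potential $V(\phi,\eta)$ to the action. Its effect
on Eqs.~(\ref{ineq}) and (\ref{hz}) is only to replace $\rho$ by $\rho+V$ and $p$
by $p-V$.

Let $|\epsilon|\le\frac14$, that is, $\frac{11}4\le\mu\le\frac{13}4$. By
$h'=1-\mu h$, the variable $h$ enters the interval $[\frac3{10},\frac38]$ and
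stays there. From above, this takes at most $\frac4{11}\ln(88h_i-32)$ e-folds.
From $0\le h<\frac3{10}$ it takes at most $\frac4{13}\ln40$, and a negative $h_i$
adds at most $\frac4{11}\ln(1+\frac{11}4|h_i|)$. In every case the total is less
than $1.47+\frac4{11}\ell$.

The null energy condition gives $\kappa^2(\rho-p)/(H^2\Psi)\le6\Omega$. From
Eqs.~(\ref{ineq}) and (\ref{hz}) it follows that
\begin{equation}
 z'\le-(z-\beta)^2-(6h^2-\beta^2),\qquad \beta=3h+1-\frac\mu2 .
\end{equation}
For $h\in[\frac3{10},\frac38]$ we have $\frac14<\beta\le3h-\frac38\le\frac34$.
The concave function $6h^2-(3h-\frac38)^2$ exceeds $\frac14$ at both ends of this
interval, and hence throughout it. Therefore $z'\le-d(z)^2-\frac14$, where $d(z)$
is the distance from $z$ to $[\frac14,\frac34]$. The variable $z$ is finite while
$\Psi>0$, so this stage lasts at most
\[
 \int_{-\infty}^\infty\frac{dz}{d(z)^2+1/4}=2\pi+2<8.29
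\]
e-folds. Adding the two stages gives Eq.~(\ref{ten}) again.

\medskip\noindent\textbf{Result 3.} \emph{A ghost-free expanding phase obeys the
bound (\ref{ten}), for every $f$ and $w$, in each of the following cases:}
\begin{enumerate}
\item[(i)] \emph{$\ddot a\ge0$ and $\rho\ge0$, with arbitrary pressure;}
\item[(ii)] \emph{$|\dot H|\le H^2/4$ and $\rho+p\ge0$, with a cosmological
constant of either sign and any potential $V(\phi,\eta)$.}
\end{enumerate}

Sixty ghost-free e-folds of inflation would thus require
$|\dot\eta_i|/H_i>e^{100}$. If instead $\Box^{-1}R$ starts from rest at the
beginning of the phase, fewer than ten are possible.

\subsection{Power scale factor solutions}

We now show that $\epsilon_*$ cannot be raised. Fix $w>0$ and $1/2<n<n_*$, so
that $\mu$ is a constant with $1<\mu<\mu_*$. In Eqs.~(\ref{Psisol}) and
(\ref{EF}) take $\Psi_1=\Psi_2=C=0$ and $\varrho_0>0$. Then
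\[
 h=\frac1\mu,\qquad z=s+2,\qquad \Omega=\frac{(s+2)(s+\mu)}{s+2\mu},
\]
and
\begin{equation}
 h(z-h)-\Omega=-\frac{\mu-1}{\mu^2(s+2\mu)}
 \Bigl[\mu s^2+(\mu^2+\mu-1)s+2\mu(\mu-1)\Bigr]. \label{margin}
\end{equation}
The discriminant of the bracket is the same polynomial $\Delta(\mu)$ as in
Eq.~(\ref{Delta}), and it is now positive. We choose the fluid that minimizes the
bracket,
\begin{equation}
 s=-\frac{\mu^2+\mu-1}{2\mu},\qquad
 \omega=\frac16\Bigl(7-3\mu-\frac1\mu\Bigr). \label{fluid}
\end{equation}
Here $0.39<\omega<\frac12$ and $-1<s<-\frac12$. It follows that $\Psi>0$, and
that
\[
 h(z-h)-\Omega=\frac{(\mu-1)\Delta(\mu)}{4\mu^3(s+2\mu)}>0 .
\]
Because $s<0$, the iteration (\ref{T}) gives a solution with $\chi\ge\chi_1/2$ on
$0\le N<\infty$ for every large $\chi_1$. Both $\Psi$ and $j$ are proportional to
$e^{sN}$, so Eq.~(\ref{identity}) becomes
\[
 D\,\eta'^2=Ae^{sN}-\frac{Be^{2sN}}{\chi^2}
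 \ge\Bigl(A-\frac{4B}{\chi_1^2}\Bigr)e^{sN},
\]
with constants $A>0$ and $B\ge0$ that do not depend on $\chi_1$. For large
$\chi_1$ we conclude that $D>0$ for all $N\ge0$. In the Deser-Woodard model one
takes $F_\eta=\Sigma/\dot\eta^2$, which gives a solution of the exponential type
found in Ref.~\cite{EPV2}, and the same formula holds with $B=0$.

\medskip\noindent\textbf{Result 4.} \emph{For every $w>0$ and every $1/2<n<n_*$
there is a function $f$ for which $a=a_0t^n$, with the positive-energy fluid
(\ref{fluid}), is an exact solution that is ghost-free for all $t\ge1$. Hence the
conclusion of Result~2 fails for every $\epsilon_0>\epsilon_*$.}
\medskip

As a check, we apply Eq.~(\ref{margin}) to a cosmological constant, $s=6-2\mu$,
in the range $0<\mu<1$. It is positive when $\mu^3-9\mu^2+21\mu-3>0$, that is,
for $0.35\lesssim n<1/2$. This is the window found in Ref.~\cite{ZS}.

\section{Mimetic Gauss-Bonnet gravity}

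The second theory of Ref.~\cite{ZE} has the action
\begin{equation}
 S=\int d^4x\sqrt{-g}\left\{\frac1{2\kappa^2}\Bigl[\phi(R+b\mathcal G)
 -\frac w\phi(\partial\phi)^2\Bigr]
 +\lambda\bigl[(\partial\varphi)^2+1\bigr]-V(\varphi)\right\}+S_M ,
\end{equation}
where $\mathcal G=24H^2\ddot a/a$ in our metric. Its reconstruction is much
simpler. We follow the usual strategy of mimetic cosmology \cite{CMV,AOO}, in
which the constraint sets $\varphi=t$ and the potential is read off from the
history. With $\phi=\chi^2$, the BD equation is linear for every $a(t)$:
\begin{equation}
 4w(\ddot\chi+3H\dot\chi)=(R+b\mathcal G)\chi . \label{mim}
\end{equation}
The two gravitational equations then give
\begin{align}
 \kappa^2(V-p)&=(3H^2+2\dot H)\phi+2H\bigl[1+4b(H^2+\dot H)\bigr]\dot\phi
 +(1+4bH^2)\ddot\phi+2w\dot\chi^2,\\
 2\kappa^2\lambda&=\kappa^2(\rho+V)-3H^2\phi-3H(1+4bH^2)\dot\phi+2w\dot\chi^2 .
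\end{align}
The equation for $\varphi$ follows from the Bianchi identity, since
$\dot\varphi\neq0$. For a given scale factor and conserved source, the general
solution is thus obtained from the two-dimensional solution space of
Eq.~(\ref{mim}), on any interval where $\chi\ne0$. The hyperbolic and Bessel
solutions of Ref.~\cite{ZE} belong to the cases $H=H_0$ and $H=n/t$.

Suppose that $(R+b\mathcal G)/w\ge0$, $\chi(t_0)>0$ and $\dot\chi(t_0)\ge0$. Then
$a^3\dot\chi$ cannot decrease while $\chi>0$, so $\chi$ never reaches zero. In
particular, for $w>0$ and $b\ge0$, every accelerating history is realized
throughout its future.

\section{Conclusion}

We have reduced flat cosmology in non-local BD gravity to the single equation
(\ref{master}). It yields exact solutions for any scale factor, including de
Sitter space and all power laws, where only an approximate de Sitter solution and
the exponent $1/2$ had been given.

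Most of this freedom disappears when ghosts are excluded. For any distortion
function and any conserved source with $\rho\ge0$, an expansion with
$-\dot H/H^2\le\epsilon_0<\epsilon_*\simeq1.718$ is ghost-free only for a bounded
number of e-folds, and the threshold is sharp. The short ghost-free period found
for one solution in Ref.~\cite{BNOS} is therefore a general feature. It cannot be
cured by the choice of $f$, by a BD field or, near de Sitter space, by a
potential. On the other hand, permanently ghost-free power laws extend beyond the
range $n<1/2$ of Ref.~\cite{ZS}, up to $n_*\simeq0.582$.

These results have definite limits. They concern spatially flat universes and the
local action (\ref{action}). If $\Box^{-1}$ is instead defined by a retarded
prescription, the auxiliary fields carry no independent initial data \cite{DW2},
and a negative direction of $K$ need not signal an instability. The bounds do not
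by themselves exclude the present acceleration, which has lasted less than one
e-fold. We have not optimized the constant in Eq.~(\ref{ten}), settled the
borderline case $\epsilon_0=\epsilon_*$, or examined the stability of the mimetic
solutions.

\end{document}
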